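# Localization length of interacting fermion chains from the ground-state density matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qi, Zhang, Qin, Weng and Jiang proposed extracting localization lengths from one-particle density matrices. With interactions, their proposal rests on a quasiparticle ansatz. We remove this assumption for the disordered spinless chain with $|V|\le 2t$, at any disorder strength. For typical samples and chemical potentials, we prove that the end-to-end density matrix of a single ground state decays at a non-random rate $1/\xi$. This rate equals the transfer-matrix Lyapunov exponent at $V=0$. On average over the chemical potential, it is Hölder continuous in the interaction and the disorder, and chains of length $L$ determine it with error $O(L^{-1/3}\ln^2L)$. We also show that the end-to-end subtraction density matrix has the quasiparticle form up to a polynomial factor.

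## I. Introduction

Disorder can localize electronic states [1], and the basic measure of this effect is the localization length $\xi$. Without interactions, the transfer matrix method (TMM) obtains $1/\xi$ as a Lyapunov exponent [2]. The Furstenberg–Kesten theorem guarantees that this number exists and is the same for almost every sample [3].

For an interacting ground state at finite density, there is no such product of finite matrices. The spinless chain is nevertheless expected to have a localization length, which diverges at sufficiently strong attraction [4,5]. Rigorous work has given exponential upper bounds on correlations in special regimes:

- models that map to free fermions [6];
- quasiperiodic chains with weak hopping and weak interaction [7];
- strongly attractive chains at bounded energy [8].

We know of no earlier proof that an exact decay rate exists for interacting fermions at finite density.

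Qi et al. [9] approached this problem through the density matrix $\rho_N(x,y)=\langle c_x^\dagger c_y\rangle_N$ and the subtraction density matrix (SDM) $\rho^{\rm sub}=\rho_N-\rho_{N-1}$. They showed that the SDM is the projector onto one orbital if a linear fermion operator connects the two ground states. As they point out, interactions invalidate this assumption. Their evidence for an interacting localization length is therefore numerical.

In this work, we prove that the density matrix defines a localization length throughout $|V|\le2t$. This range contains every coupling that Ref. [9] uses for the spinless chain.

The starting point is the Lee–Yang property of quantum spin systems [10], in the language of stable polynomials [11,12]. This structure has recently been applied to spectral gaps and algorithms [13]. The square-root triangle inequality used below is known for quadratic forms of Lorentzian signature and for six-vertex weights [14]. Related correlation inequalities appear in Ref. [15]. Our contribution is to derive from it a product law, a bound on the effect of cutting a bond, and a controlled zero-temperature limit.

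The paper is organized as follows. Section II defines the observables and treats $V=0$. Section III states and proves the interacting result. Section IV gives the summary and outlook. The appendices contain the supporting derivations.

## II. Non-interacting system

We first set up notation valid for all $|V|\le 2$, with $t=1$. On an open chain $[1,L]$, let

$$H=-\sum_x(c_x^\dagger c_{x+1}+{\rm h.c.})+V\sum_x n_xn_{x+1}+\sum_x\epsilon_xn_x,\qquad K=H-\mu N. \tag{1}$$

Here $\epsilon_x=W\omega_x$, where $\omega_x\in[-1,1]$ is any stationary ergodic sequence. Independent uniform $\omega_x$ give the box disorder of Ref. [9].

Fix $W_0\ge W$, put $I=[-W_0-6,W_0+6]$, and write $\|f\|=\int_I|f(\mu)|\,d\mu$. Positive constants $c,C$ depend only on $W_0$ and may change from line to line. We take $L$ large.

The Jordan–Wigner transformation turns $c_x$ into hard-core bosons $b_x$. In the occupation basis, $e^{-sK}$ then has nonnegative entries. Each particle sector has a unique positive ground state $\Omega_N$, of energy $E_N$, and

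$$|\rho_N(x,y)|\le\langle b_x^\dagger b_y\rangle_N,\qquad \rho_N(1,L)=(-1)^{N-1}\langle b_1^\dagger b_L\rangle_N. \tag{2}$$

The addition energies $\mu_N=E_N-E_{N-1}$ are nondecreasing (Appendix C). They lie in $I$, because $\mu_1$ and $\mu_L$ are one-particle and one-hole energies. For $\mu_N<\mu<\mu_{N+1}$, the ground state of $K$ is $\Omega_N$. We set

$$\delta_+=\mu_{N+1}-\mu,\quad \delta_-=\mu-\mu_N,\quad \Delta=\delta_++\delta_-,\quad \delta=\min(1,\delta_+,\delta_-).$$

Since there are only $L$ addition energies,

$$\big|\{\mu:\delta<L^{-2}\}\big|\le \frac2L,\qquad \int_{I\cap\{\delta\ge L^{-2}\}}\frac{d\mu}{\delta}\le CL\ln L. \tag{3}$$

At inverse temperature $\beta\ge3$, we extend the density matrix to imaginary time:

$$g_{xy}(\tau)=\frac{{\rm Tr}\,[e^{-(\beta-\tau)K}b_ye^{-\tau K}b_x^\dagger]}{Z},\quad F(x,y)=\sup_\tau g_{xy}(\tau),\quad d(x,y)=-\ln F(x,y). \tag{4}$$

Here $Z={\rm Tr}\,e^{-\beta K}$, times are taken modulo $\beta$, and coincident points are understood as one-sided limits. We have $g_{xy}=g_{yx}$, $0\le g\le1$ and $F(x,x)\ge1/2$.

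The limit $\beta\to\infty$ defines $g^\infty(\tau)$ for all real $\tau$, and hence $F_\infty$ and $d_\infty$. It satisfies $g^\infty_{xy}(\tau)\le e^{-\delta|\tau|}$ and $g^\infty_{1L}(0)=|\rho_N(1,L)|$. We write $D_{[a,b]}$ for $d_\infty(a,b)$ computed in the isolated chain $[a,b]$, and $D_L=D_{[1,L]}$.

Now take $V=0$, with one-particle Hamiltonian $h$. Up to an overall sign, $g^\infty_{1L}$ is the fermion Green function, so

$$\Big|\int g^\infty_{1L}(\tau)e^{i\nu\tau}d\tau\Big|=\frac1{|\det(h-\mu-i\nu)|}\le\frac{1}{(1+c\nu^2)\,|\det(h-\mu)|}.$$

Fourier inversion gives $e^{-D_L}\le C/|\det(h-\mu)|$. Conversely, integrating $g^\infty_{1L}\le\min(e^{-D_L},e^{-\delta|\tau|})$ gives

$$\frac1{|\det(h-\mu)|}\le\frac{2(1+D_L)}{\delta}\,e^{-D_L}.$$

We show below that $D_L\le CL$. Hence, for $\delta\ge L^{-2}$,

$$D_L=\ln|\det(h-\mu)|+O(\ln L). \tag{5}$$

By the Thouless formula [16], $L^{-1}\ln|\det(h-\mu)|$ converges in $L^1(I)$ to the Lyapunov exponent $1/\xi_{TM}$. Thus $D_L/L$ reproduces the TMM, and its definition carries over to interacting chains.

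## III. Interacting system

**Theorem.** *For every $|V|\le2$ and every $W$, there is a bounded non-random function $\kappa(\mu)=1/\xi(\mu)\ge0$ with the following properties.*

*(a) Existence and finite-size error. As $L\to\infty$,*

$$\mathbb E\,\|D_L/L-\kappa\|\to0,\qquad \|\mathbb E D_L/L-\kappa\|\le CL^{-1/3}\ln^2L.$$

*(b) Density matrix. Let $\Sigma$ be the set of $\mu$ near which the thermodynamic density $n(\mu)$ is not constant. Let $N$ be the ground-state particle number at $\mu$. Then*

$$-\frac1L\ln|\rho_N(1,L)|\longrightarrow\kappa(\mu)$$

*in measure, jointly over the disorder and $\mu\in\Sigma$.*

*(c) Bulk bound. Let $x=\lceil aL\rceil$ and $y=\lceil bL\rceil$, with $0<a<b\le1$. Then $|\rho_N(x,y)|\le e^{-(\kappa-o(1))(y-x)}$, where $o(1)\to0$ in measure.*

*(d) Continuity. At $V=0$, $\kappa=1/\xi_{TM}$. If $0<\zeta=|V-V'|+|W-W'|\le1/2$, then*

$$\|\kappa_{V,W}-\kappa_{V',W'}\|\le C\zeta^{1/5}\ln^2\zeta .$$

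The value $\kappa=0$ corresponds to an infinite localization length. For box disorder, $\Sigma$ contains the whole band $[-2-W,\,2+2V+W]$ (Appendix D).

### A. A substitute for Wick's theorem

In Secs. III A–C we allow bond-dependent couplings with $0\le t_x\le1$ and $|V_x|\le2t_x$. For space-time points $p,q$, let $G(p,q)=\langle \mathcal T\,b^\dagger(p)b(q)\rangle$. Let $G_4$ be the time-ordered average of $b^\dagger(p)b^\dagger(p')b(q)b(q')$.

**Lemma 1.** *In the Gibbs state, each of the three numbers*

$$\sqrt{G_4},\qquad \sqrt{G(p,q)G(p',q')},\qquad \sqrt{G(p,q')G(p',q)}$$

*is at most the sum of the other two. The same holds in each $\Omega_N$ of a connected chain. It also holds with a factor $n_u(s)$ inserted in every average, provided the first number is multiplied by $\sqrt{\langle n_u\rangle}$.*

The proof is in Appendix A. We need two consequences.

First, place $p'$ immediately after $q$ on the same site $y$, so that this pair becomes $n_y$. Positivity of the matrix elements gives $G_4\le G(p,q')$. Since also $G(p',q)\le1$, we obtain the composition law

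$$g_{xy}(\tau)\,g_{yz}(\tau')\le4\,g_{xz}(\tau+\tau'). \tag{6}$$

Second, define $\langle O\rangle_{pq}=\langle\mathcal T\,b^\dagger(p)b(q)O(s)\rangle/G(p,q)$. For $O=b_u^\dagger b_v$, Lemma 1 gives

$$\big|\sqrt{\langle O\rangle_{pq}}-\sqrt{\langle O\rangle}\big|\le\sqrt R,\qquad R=\frac{G(p,(v,s))\,G((u,s),q)}{G(p,q)}. \tag{7}$$

Hence $|\langle O\rangle_{pq}-\langle O\rangle|\le R+2\sqrt R$. Appendix A extends this to $O=n_un_v$. Every local operator $O$ appearing in $K$ therefore obeys

$$|\langle O\rangle_{pq}-\langle O\rangle|\le R+4\sqrt R, \tag{8}$$

with $R$ maximized over $u,v$ in the support of $O$.

### B. Product law

Appendix B proves the one-bond estimate

$$g_{y,y+1}(1)+g_{y,y+1}(-1)\ge c\,t_y. \tag{9}$$

Call a stretch of the chain *intact* if all its hoppings equal $1$. By Eqs. (6) and (9), moving one argument of $d$ across an intact bond changes $d$ by at most $C$. In particular, $d(x,y)\le C(1+|x-y|)$ on an intact stretch. These statements survive the limit $\beta\to\infty$.

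Charge conservation gives a converse to Eq. (6), similar in form to the Simon–Lieb inequality [17]. Take $p=(x,0)$ and $q=(z,\tau)$, with $x\le y<z$ and $G(p,q)>0$. The charge on $[1,y]$ jumps by one at $p$ and is periodic in time. Its equation of motion therefore gives

$$t_y\int_0^\beta\Big(\langle b_{y+1}^\dagger b_y\rangle_{pq}-\langle b_y^\dagger b_{y+1}\rangle_{pq}\Big)\,ds=1. \tag{10}$$

Without the insertions, the two averages are equal. If both ratios $R$ in Eq. (7) were below $1/(36\beta^2)$ for all $s$, the left side would be less than one. So there are a time $s$ and an ordering $(u,v)$ of $y,y+1$ such that

$$g_{xz}(\tau)\le36\beta^2\,g_{xu}(s)\,g_{vz}(\tau-s). \tag{11}$$

Combining Eqs. (6), (9) and (11), for $x\le y\le z$ in an intact stretch,

$$|d(x,z)-d(x,y)-d(y,z)|\le2\ln\beta+C. \tag{12}$$

This replaces the multiplication of transfer matrices. All three terms refer to the same state, so we still have to compare chains of different lengths.

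For that comparison we need a bound that is uniform in the strength of a weak bond $(m,m+1)$:

$$F(x,m+1)\le C\beta\,F(x,m)\qquad(x\le m). \tag{13}$$

If $t_m\ge1/(6\beta)$, this follows from Eqs. (6) and (9). Otherwise, use Eq. (10) with $y=m$, $z=m+1$ and the maximizing $\tau$. One ratio $R$ is at most $1$, and the other is at most $r=F(x,m)/F(x,m+1)$. Thus $1\le(3+r+2\sqrt r)/6$, which forces $r\ge1$.

### C. Cutting a bond

A direct estimate of the effect of changing a bond gives an error of order $\beta$. This is too large, because reaching the ground state requires $\beta\gg L$. The next lemma gains a square root.

**Lemma 2.** *Removing the bond $(m,m+1)$ from the chain (1) changes each of $d(1,m)$ and $d(m+1,L)$ by at most $C\sqrt\beta\,\ln^2\beta$.*

*Proof.* By symmetry, it suffices to treat $d(1,m)$. We remove the bond in three stages:

1. Send $V_m$ to zero, with parameter $\theta=V_m$.
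2. Lower $t_m=e^{-\theta}$ from $1$ to $\beta^{-5}$.
3. Lower $t_m$ to zero.

The condition $|V_m|\le2t_m$ holds throughout, and $[1,m]$ stays intact.

*Sites far from the cut barely respond.* Let $y\le m$, and evaluate $g_{1y}$ at its maximizing time. For operators on the cut bond, Eqs. (12) and (13) give

$$R\le C\beta^2\,\frac{F(1,m)F(y,m)}{F(1,y)}\le C\beta^4F(y,m)^2.$$

Up to sign, the derivative of $\ln g_{1y}$ with respect to a coupling is the time integral of $\langle O\rangle_{pq}-\langle O\rangle$. The function $d(1,y)$ is Lipschitz in that coupling. Almost everywhere, its derivative can be evaluated at a maximizing time. Equation (8) then gives

$$|\partial_{V_m}d(1,y)|,\ |\partial_{t_m}d(1,y)|\le C\beta^5e^{-d(y,m)}. \tag{14}$$

Taking $y=m$ shows that stage 3 costs at most $C$.

*Sites near the cut respond in a controlled way.* In stages 1 and 2, both $Z$ and $Zg_{xy}(\tau)$ are sums over world lines whose positive weights are exponential in $\theta$. They are therefore log-convex. Put $\psi=\ln Z$, so that $\psi'$ is monotone and $|\psi'|\le C\beta$.

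Divide each stage into equal intervals $J_j$ of length $s\le\beta^{-1/2}$, using at most $C\sqrt\beta\ln\beta$ intervals. Let $Q_j$ be $s$ times the oscillation of $\psi'$ on $J_j$ enlarged by $s$ on each side. Monotonicity of $\psi'$ gives $\sum_jQ_j\le C\sqrt\beta$.

For $\theta,\theta'\in J_j$, apply log-convexity at $\theta$, $\theta'$ and $2\theta'-\theta$. At the last point we use only $g\le1$, which holds for any Hermitian $K$. This gives $g(\theta')^2\le e^{Q_j}g(\theta)$, and hence

$$d_\theta(x,y)\le2d_{\theta'}(x,y)+Q_j\qquad(\theta,\theta'\in J_j). \tag{15}$$

*Cost of one interval.* Put $h_j=Q_j+10\ln\beta$. If $d(1,m)\le h_j$ at the start of $J_j$, then Eq. (15) keeps it below $3h_j$ throughout $J_j$.

Otherwise, choose the largest $y\le m$ with $d(y,m)\ge h_j$ at the start of $J_j$. Then $d(y,m)\le h_j+C$ there. Equation (15) now gives, throughout $J_j$,

$$5\ln\beta\le d(y,m)\le3h_j+C.$$

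By Eq. (14), $d(1,y)$ changes by at most $C$. By Eq. (12), $d(1,m)$ changes by at most $Ch_j$. Summing over $j$ proves the lemma. ∎

### D. Zero-temperature limit

Appendix C proves that, for $|\tau|\le\beta/2$,

$$|g^\beta_{xy}(\tau)-g^\infty_{xy}(\tau)|\le CL^3\delta^{-1}e^{-\beta\delta/4}. \tag{16}$$

Because $g^\infty\le e^{-\delta|\tau|}$, the same bound holds for $|F_\beta-F_\infty|$. Assume $\delta\ge L^{-2}$. We use this bound at two temperatures.

At $\beta=L^6$, the error is negligible compared with $F\ge e^{-CL}$. The product law (12) therefore holds for $d_\infty$, with error $C\ln L$.

At $\beta=L^{4/3}$, we claim that

$$|d_\beta(x,y)-d_\infty(x,y)|\le C\Big(1+\frac{L}{\beta\delta}\Big)\ln L. \tag{17}$$

To see this, choose a large constant $C_1$. If $\beta\delta<C_1\ln L$, the claim follows from $0\le d\le CL$. Otherwise, split $[x,y]$ into pieces of length $\ell=\lfloor\beta\delta/C_1\rfloor$, the last possibly shorter. On each piece $F\ge e^{-C(1+\ell)}$, so Eq. (16) gives $|d_\beta-d_\infty|\le1$. Adding the pieces with the two product laws proves Eq. (17).

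These estimates also hold for shorter chains, with the same $L$ and $\beta$ and with each chain's own $\delta$.

Now integrate Eq. (17) using Eq. (3). The set $\delta<L^{-2}$ contributes $O(1)$, so

$$\|d_\beta(x,y)-d_\infty(x,y)\|\le C\eta(L),\qquad \eta(L)=L^{2/3}\ln^2(2L). \tag{18}$$

At $\beta=L^{4/3}$, the error in Lemma 2 is also $C\eta(L)$. For every potential, we conclude that

$$\|d_\infty(1,m)-D_{[1,m]}\|\le C\eta(L),\qquad \|D_{[1,L]}-D_{[1,m]}-D_{[m+1,L]}\|\le C\eta(L). \tag{19}$$

After enlarging $C$, this holds for all $L\ge 2$.

### E. Localization length

We now prove parts (a), (c) and (d).

Split a chain of length $k\ell$ into $k$ blocks of length $\ell$, repeatedly halving the number of blocks. We have $\eta(k\ell)\le Ck^{3/4}\eta(\ell)$. For $k\ge2$ we also have $\lfloor k/2\rfloor^{3/4}+\lceil k/2\rceil^{3/4}-k^{3/4}\ge ck^{3/4}$. Induction on Eq. (19) therefore gives

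$$\Big\|D_{k\ell}-\sum_{\rm blocks}D_{\rm block}\Big\|\le C(k-k^{3/4})\,\eta(\ell). \tag{20}$$

Take expectations, and split a chain of length $\ell\ell'$ in both ways. This yields

$$\Big\|\frac{\mathbb ED_\ell}{\ell}-\frac{\mathbb ED_{\ell'}}{\ell'}\Big\|\le C\Big(\frac{\eta(\ell)}{\ell}+\frac{\eta(\ell')}{\ell'}\Big).$$

Hence $\mathbb ED_\ell/\ell$ converges in $L^1(I)$ to a bounded function $\kappa$, at the stated rate.

For self-averaging, fix $\ell$ and average the block decomposition over its $\ell$ possible offsets:

$$\Big\|\frac{D_L}{L}-\frac1{L\ell}\sum_{j=0}^{L-\ell}D_{[j+1,j+\ell]}\Big\|\le C\,\frac{\eta(\ell)}{\ell}+C\,\frac{\eta(L)+\ell}{L}.$$

By the ergodic theorem and bounded convergence, the block average tends to $\mathbb ED_\ell/\ell$. Letting $\ell\to\infty$ proves (a).

For (c), Eq. (2) gives $|\rho_N(x,y)|\le e^{-d_\infty(x,y)}$. The product law and Eq. (19) give $d_\infty(x,y)=D_y-D_x+o(L)$ in measure. Part (a) completes the argument.

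The first statement of (d) is Eq. (5). For the second, changing $V$ and $W$ alters the diagonal of $K$ by at most $L\zeta$. By positivity of the world-line weights, $d_\beta$ changes by at most $2\beta L\zeta$. Equation (18) and part (a) then give

$$\|\kappa_{V,W}-\kappa_{V',W'}\|\le C\big(L^{-1/3}\ln^2L+L^{4/3}\zeta\big).$$

Choosing $L=\lceil\zeta^{-3/5}\rceil$ proves (d).

### F. Equal-time density matrix

To prove (b), we must move the maximizing time in Eq. (4) to zero. We do this by letting the added particle, or hole, wait at a site where its lowest state has appreciable weight.

Assume $0<N<L$ and $\delta\ge L^{-2}$. In this subsection, $g$ means $g^\infty$. Define the Dyson orbital $\varphi_N(x)=\langle\Omega_{N-1}|b_x|\Omega_N\rangle>0$. Appendix C shows that $\sum_x\varphi_N(x)\ge1$ for every $N$. By spectral decomposition, there are therefore sites $y_\pm$ with

$$g_{y_\pm y_\pm}(\pm s)\ge L^{-2}e^{-\delta_\pm s}\qquad(s>0).$$

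For a neighbor $y'$ of $y_\pm$, Eqs. (6) and (9) then give

$$g_{y_\pm y'}(\pm w)\ge cL^{-2}e^{-\delta_\pm w}\qquad(w\ge2). \tag{21}$$

Suppose that $g_{1L}(\tau)\ge e^{-L^4/8}$. Apply Eq. (11) at $\beta=L^6$ on the bond $\{y_\pm,y'\}$. The error (16) is negligible for all three factors. The bound $g(s)\le e^{-\delta|s|}$ puts all three times in $(-\beta/7,\beta/7)$, so they add without wrapping around the time circle. Thus, in the ground state,

$$g_{1u}(s)\,g_{vL}(\tau-s)\ge cL^{-12}g_{1L}(\tau).$$

Insert Eq. (21) between the two factors and use Eq. (6) twice:

$$g_{1L}(\tau\pm w)\ge cL^{-14}e^{-\delta_\pm w}g_{1L}(\tau)\qquad(w\ge2). \tag{22}$$

Let $\tau_*$ maximize $g_{1L}$. Then $|\tau_*|\le D_L/\delta\le CL^3$. Apply Eq. (22) once with $w=2$, away from zero, and once with $w=|\tau_*|+2$, back to zero. This gives

$$D_L\le-\ln|\rho_N(1,L)|\le D_L+\Delta|\tau_*|+C\ln L. \tag{23}$$

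It remains to show that $\Delta|\tau_*|/L\to0$ in measure on $\Sigma$.

The ground-state energy is additive under cutting, up to a constant. Its density therefore converges almost surely to a concave function of $\mu$, and $N/L\to n(\mu)$ at continuity points of $n$. At all but countably many $\mu\in\Sigma$, the density $n$ varies arbitrarily close to $\mu$ on both sides. At those points, $0<N<L$ eventually and $\Delta\to0$.

On the interval $J=(\mu_N,\mu_{N+1})$, changing $\mu$ to $\mu'$ multiplies $g(\tau)$ by $e^{(\mu'-\mu)\tau}$. Hence

$$D_L(\mu')\le D_L(\mu)-(\mu'-\mu)\tau_*.$$

Fix a small $\alpha>0$ and suppose that $\delta_\pm\ge\alpha\Delta$. This excludes a set of $\mu$ of measure at most $2\alpha|I|$. Average the last inequality over an interval of length $\alpha\Delta$ adjacent to $\mu$, on the side given by the sign of $\tau_*$:

$$\frac{\Delta|\tau_*|}{L}\le\frac{2}{\alpha^2\Delta}\int_J\frac{|D_L(\mu')-D_L(\mu)|}{L}\,d\mu'.$$

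By (a), replacing $D_L/L$ with $\kappa$ on the right makes an error that vanishes in mean. The remaining average of $|\kappa(\mu')-\kappa(\mu)|$ tends to zero at Lebesgue points of $\kappa$, because $\Delta\to0$. Letting $\alpha\to0$ proves (b). ∎

### G. Subtraction density matrix

The ansatz of Ref. [9] would give $|\rho^{\rm sub}(1,L)|=\varphi_N(1)\varphi_N(L)$. We can now state what holds without it.

**Corollary.** *For $0<N<L$,*

$$|\rho^{\rm sub}(1,L)|=|\rho_N(1,L)|+|\rho_{N-1}(1,L)|\ge\tfrac12\varphi_N(1)\varphi_N(L). \tag{24}$$

*If also $\mu_{N+1}-\mu_N\ge2L^{-2}$, then*

$$|\rho^{\rm sub}(1,L)|\le CL^{14}\varphi_N(1)\varphi_N(L). \tag{25}$$

*Proof.* The equality follows from the alternating sign in Eq. (2).

Apply Lemma 1 in $\Omega_N$, with $b_1^\dagger b_L$ at time zero, $b_z$ at time $-w$ and $b_z^\dagger$ at time $w$. Let $w\to\infty$ and cancel the common factor. The square roots of $|\rho_{N-1}(1,L)|$, $|\rho_N(1,L)|$ and $\varphi_N(1)\varphi_N(L)$ then satisfy the triangle inequalities. This gives Eq. (24), and also

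$$|\rho^{\rm sub}(1,L)|\le3|\rho_N(1,L)|+2\varphi_N(1)\varphi_N(L).$$

For Eq. (25), take $\mu$ at the midpoint of $J$. Equation (23) gives $g_{1L}(0)\ge e^{-CL^3}$, so Eq. (22) applies at $\tau=0$. Choosing its lower sign and letting $w\to\infty$ gives $\varphi_N(1)\varphi_N(L)\ge cL^{-14}|\rho_N(1,L)|$. ∎

Thus nothing cancels in the end-to-end subtraction. The SDM decays at the smaller of the rates of its two terms, and one ground state already suffices to find $\xi$.

## IV. Summary and outlook

We have proved that the disordered spinless chain has a self-averaging ground-state localization length for all $|V|\le2t$, and that the density matrix measures it. The proof needs no small parameter and no quasiparticle assumption. It gives a finite-size error bound that is uniform in $V$, including near any delocalization transition. It also shows that $1/\xi$ connects continuously, in $L^1(d\mu)$, to the TMM value.

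The result has three limits:

- It concerns typical chemical potentials. It does not settle a single prescribed filling, and it does not locate the transition.
- Like $\xi_{TM}$, the length $\xi$ describes typical samples. We do not identify it with the length obtained by averaging moduli before taking logarithms, as in Ref. [9].
- The proof does not cover fermionic ladders, which lack positivity, or the Hubbard interaction, which violates the stability condition. It therefore neither confirms nor excludes the two-dimensional metal reported in Ref. [9].

Extending the product law and Lemma 2 to such ladders would give their finite-size scaling the same foundation.

## Appendix A: Stable polynomials and Lemma 1

A real polynomial is *stable* if it is identically zero, or has no zero when all variables lie in the open upper half-plane. We use two standard facts [11]:

1. Stability is preserved by products, nonnegative combinations of first partial derivatives, substitution of real values, identification of variables, and limits.
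2. A nonzero quadratic form with nonnegative coefficients is stable exactly when its matrix has one positive eigenvalue.

Consider $\sum_{i<j}q_{ij}z_iz_j$ in four variables, with $q_{ij}\ge0$. Put $X^2=q_{12}q_{34}$, $Y^2=q_{13}q_{24}$ and $U^2=q_{14}q_{23}$, with $X,Y,U\ge0$. The symmetric zero-diagonal matrix $q$ has

$$\det q=-(X+Y+U)(-X+Y+U)(X-Y+U)(X+Y-U).$$

Stability forces $\det q\le0$, so $X,Y,U$ satisfy the triangle inequalities.

Conversely, strict triangle inequalities give $\det q<0$, so there are one or three positive eigenvalues. Three is impossible, because the trace is zero and the Perron eigenvalue has the largest modulus. The form is therefore stable.

To an operator $M$ in the occupation basis, assign the symbol

$$\sum_{S,S'}M(S,S')\prod_{i\in S}z_i\prod_{j\notin S'}w_j.$$

Joining an output index to an input index, in a product or a trace, acts on symbols as $(\partial_z+\partial_w)|_{z=w=0}$. This operation preserves stability.

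Evolution of one bond for a time $s$ has the symbol

$$w_1w_2+e^{-sV_x}z_1z_2+\cosh(st_x)\,(z_1w_2+z_2w_1)+\sinh(st_x)\,(z_1w_1+z_2w_2).$$

Its triangle condition is $e^{-st_x}\le e^{-sV_x/2}\le e^{st_x}$, which is exactly $|V_x|\le2t_x$. The cases of equality follow by taking limits.

The remaining building blocks also have stable symbols. Here $a$ and $f$ are additional variables.

| Operator | Symbol |
|---|---|
| $e^{-s(\epsilon-\mu)n}$ | $w+e^{-s(\epsilon-\mu)}z$ |
| $n$ | $z$ |
| $a+b^\dagger$ | $az+aw+zw$ |
| $1+fb$ | $z+w+f$ |

By the Trotter formula, $e^{-\beta K}$ has a stable symbol, and the polynomial

$$\big\langle\mathcal T\,(a+b^\dagger(p))(a'+b^\dagger(p'))(1+fb(q))(1+f'b(q'))\big\rangle$$

is stable. Number conservation reduces it to

$$aa'+a'f\,G(p,q)+a'f'\,G(p,q')+af\,G(p',q)+af'\,G(p',q')+ff'\,G_4.$$

Its triangle inequalities are Lemma 1.

An inserted $n_u$ preserves stability and changes the coefficient of $aa'$ to $\langle n_u\rangle$. For $\Omega_N$, replace the trace by fixed $N$-particle configurations at both time ends. Their symbols are monomials. Sending the ends to infinity projects onto $\Omega_N$. ∎

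Finally, we prove Eq. (8) for $O=n_un_v$. Put

$$a=\langle n_un_v\rangle_{pq},\quad a'=\langle n_v\rangle_{pq},\quad k=\langle n_un_v\rangle,\quad k'=\langle n_v\rangle.$$

Positivity gives $0\le a\le a'\le1$ and $0\le k\le k'\le1$. Equation (7) gives $|a'-k'|\le2\sqrt R$. Lemma 1 with $n_v$ inserted gives $|\sqrt{ak'}-\sqrt{a'k}|\le\sqrt R$, and hence $|ak'-a'k|\le2\sqrt{Ra'k'}$. Now use

$$k'(a-k)=(ak'-a'k)+k(a'-k'),\qquad a'(a-k)=(ak'-a'k)+a(a'-k').$$

Take the first identity if $k'\ge a'$, and the second otherwise. In either case, $|a-k|\le4\sqrt R$.

## Appendix B: The one-bond estimate

Write $K=K_2+K_{\rm rest}+K_\partial$. Here $K_2$ acts on $\{y,y+1\}$, and $K_\partial$ contains the two adjacent bonds. Put $K'=K-K_\partial$. The matrix $4-K_\partial$ has nonnegative entries, so $e^{-K}\ge e^{-4}e^{-K'}$ entrywise.

On the two sites, we have the entrywise bound

$$e^{-K_2}\big(b_{y+1}e^{-K_2}b_y^\dagger+b_y^\dagger e^{-K_2}b_{y+1}\big)e^{-K_2}\ge c\,t_y\,e^{-3K_2}.$$

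In the empty and full sectors, one hop contributes at least $ct_y$. In the one-particle sector, the diagonal entries on the left are at least $ct_y$, and the off-diagonal entries are at least $ct_y^2$. The corresponding entries of $e^{-3K_2}$ are at most $C$ and $Ct_y$.

It follows that

$$Z\,[g_{y,y+1}(1)+g_{y,y+1}(-1)]\ge c\,t_y\,{\rm Tr}\,[e^{-(\beta-3)K}e^{-3K'}].$$

The operator norm of $K_\partial$ is at most $4$. Jensen's inequality in an eigenbasis of $K$ therefore bounds the last trace below by $e^{-12}Z$. This proves Eq. (9).

## Appendix C: Neighboring particle sectors

Let $T_N$ be the $N$-particle block of $e^{-\beta K}$. Let $Z_N$ be its trace and $\lambda_N$ its largest eigenvalue. Define

$$a_N(z,z')=\sum_{|S|=|S'|=N}T_N(S,S')\,z^Sz'^{S'}.$$

By Appendix A, $\sum_Na_N$ is stable in $z$ for fixed positive $z'$. By symmetry, it is also stable in $z'$ for fixed positive $z$.

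**Convexity.** Setting all $z_i$ equal gives a real-rooted polynomial. Newton's inequalities make $a_N(1,1)$ log-concave in $N$. Letting $\beta\to\infty$ shows that $E_N$ is convex.

**Comparison of sectors.** We use Theorem 4.19 of Ref. [12]. It concerns a random subset whose generating polynomial is stable. It states that the law conditioned on size $N+1$ stochastically dominates the law conditioned on size $N$, whenever both sizes have positive probability.

The logarithmic derivative of $a_{N+1}/a_N$ in $z_i$ is the difference between the two conditional probabilities of containing $i$. So this ratio is nondecreasing in every $z_i$, and likewise in every $z'_j$.

Put $r_N=a_{N+1}(1,1)/a_N(1,1)$ and $A=\sum_xb_x$. Starting from $z=z'=1$, send the variables to zero outside two given sets of size $N+1$. Alternatively, send them to infinity on two given sets of size $N$. These two limits give the entrywise inequalities

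$$T_{N+1}\le r_N\,A^\dagger T_NA,\qquad T_N\le r_N^{-1}AT_{N+1}A^\dagger. \tag{C1}$$

Take their expectations in $\Omega_{N+1}$ and $\Omega_N$ respectively, multiply the results, and let $\beta\to\infty$. This gives $\sum_x\varphi_{N+1}(x)\ge1$.

The operator norm of $A$ is at most $L$. The first inequality in Eq. (C1) therefore gives $Z_{N+1}\le r_NL^2Z_N$, and the second gives $r_N\le L^2\lambda_{N+1}/\lambda_N$. Exchanging their roles gives the reverse bounds, so

$$L^{-4}\le\frac{Z_{N+1}/Z_N}{\lambda_{N+1}/\lambda_N}\le L^4. \tag{C2}$$

Each step away from the ground-state sector thus multiplies $p_N=Z_N/Z$ by at most $L^4e^{-\beta\delta}$. The total weight of the other sectors is at most $4L^4e^{-\beta\delta}$.

**Proof of Eq. (16).** For $\beta/4\le s\le3\beta/4$, Hölder's inequality for traces gives

$$g_{xy}(s)\le\sum_Np_N^{1-s/\beta}\,p_{N+1}^{s/\beta}\le2L^2e^{-\beta\delta/4}.$$

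Let $g_*\le1$ be the maximum of $g_{xy}(s)$ over these times and all sites.

Fix $|\tau|\le\beta/2$ and write $g=g^\beta_{xy}(\tau)$. Then

$$\partial_\beta g=-g\,(\langle K\rangle_{pq}-\langle K\rangle),$$

where $K$ may be inserted at the midpoint of the longer time arc between $p$ and $q$. At that time, $R\le g_*^2/g$. Applying Eq. (8) to each term of $K$ gives

$$|\partial_\beta g|\le CL\,(g_*^2+4g_*\sqrt g)\le CL^3e^{-\beta\delta/4}.$$

Integrating from $\beta$ to infinity proves Eq. (16).

## Appendix D: The set $\Sigma$ for box disorder

Let $\Sigma_0$ be the set $\Sigma$ of the clean chain. We show that $\Sigma\supset\Sigma_0+[-W,W]$ by adapting the usual rare-region argument for the Anderson spectrum [16].

Let $\mathcal E(\mu)$ be the ground-state energy of $K$ on a block. For $\alpha>0$, put

$$\chi=2\mathcal E(\mu)-\mathcal E(\mu-\alpha)-\mathcal E(\mu+\alpha)\ge0.$$

Removing a bond changes $\chi$ by at most $8$.

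Suppose that $\mu-a\in\Sigma_0$ with $|a|\le W$. For a block of constant potential $a$, the quantity $\chi$ grows linearly with the length $\ell$. Choose $\ell$ so that $\chi\ge18$. Every potential within $1/(4\ell)$ of this constant then has $\chi\ge17$.

A long random chain contains a positive density of disjoint such blocks. Cutting out one block costs at most $16$, and the remaining pieces have $\chi\ge0$. So $\chi/L$ has a positive limit for every $\alpha>0$, which means $\mu\in\Sigma$.

The Bethe-ansatz solution gives $\Sigma_0=[-2,2+2V]$ [18]. This yields the band quoted after the theorem. The theorem itself does not use the Bethe ansatz.
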